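\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Which Sarkisov links are needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Every Sarkisov link of type IV${}_s$ is a sequence of links of type I
followed by a sequence of links of type III. No other type of link is redundant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We determine which types of Sarkisov link are needed to connect birational Mori fibre
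spaces:

\begin{theorem}\label{t_main} Let $\phi\colon X\to S$ and $\psi\colon Y\to T$ be Sarkisov
related, for example two birational Mori fibre spaces with $\Q$-factorial terminal
singularities.

Then the induced map $X\dashrightarrow Y$ is a composition of links of types
\textup{I, II, III} and \textup{IV}${}_m$.
\end{theorem}

We use the terminology of Hacon and McKernan \cite{HM13}. Two Mori fibre spaces are
\textit{Sarkisov related} if both are outputs of the MMP for one $\Q$-factorial kawamata
log terminal (klt) pair. A \textit{link} from $\phi$ to $\psi$ is a commutative diagram of
one of the following shapes:
\begin{align*}
\text{I}\qquad   & S\leftarrow X\leftarrow X'\dashrightarrow Y\to T\to S,\\
\text{II}\qquad  & S\leftarrow X\leftarrow X'\dashrightarrow Y'\to Y\to T=S,\\
\text{III}\qquad & T\leftarrow S\leftarrow X\dashrightarrow Y'\to Y\to T,\\
\text{IV}\qquad  & R\leftarrow S\leftarrow X\dashrightarrow Y\to T\to R.
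\end{align*}
The solid arrows are extremal contractions, and $X'\to X$ and $Y'\to Y$ are divisorial. The
source of the dotted arrow carries a klt boundary $\Xi$ for which $K+\Xi$ is numerically
trivial over the variety at the ends of the row, and the dotted arrow is a sequence of
$(K+\Xi)$-flops. In type IV the two maps to $R$ are either both of fibre type (IV${}_m$) or
both small (IV${}_s$).

The main result of \cite{HM13}, which extends Corti's theorem for threefolds
\cite{Corti95}, is \eqref{t_main} with links of type IV${}_s$ allowed as well; see also
\cite{CS11}. The relations between links were later described in \cite{Kaloghiros13} and
\cite{BLZ21}. He \cite{He23} reduced the termination of Sarkisov's original algorithm to the
termination of flips of the base, which are links of type IV${}_s$, and Hashizume
\cite{Hashizume26} has now proved termination in every dimension. All of these results keep
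the five types. In \cite[\S 1]{HM13} Hacon and McKernan raise the possibility that a link of
type IV${}_s$ factors into links of types I and III. We show that it does, and that the
factors can be put in order:

\begin{theorem}\label{t_small} Every link of type \textup{IV}${}_s$ is a sequence of links
of type \textup{I} followed by a sequence of links of type \textup{III}.

Each of these links joins Sarkisov related Mori fibre spaces and is an isomorphism on the
generic fibres. The Mori fibre space at which the two sequences meet has a smooth base.
\end{theorem}

Together with \cite[Theorem 1.3]{HM13} this implies \eqref{t_main}. The list of types which
remains is minimal:

\begin{theorem}\label{t_sharp} For each of the types \textup{I, II, III} and
\textup{IV}${}_m$ there are two birational Mori fibre spaces with $\Q$-factorial terminal
singularities such that every sequence of links from the first to the second contains a
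link of that type.
\end{theorem}

Only type IV${}_m$ takes any work. The link between the two rulings of
$\mathbb{P}^1\times\mathbb{P}^1$ factors through $\mathbb{P}^2$, and birational rigidity
alone does not exclude such a detour through a klt Fano variety.

As in the definition above, the Mori fibre spaces which we insert are $\Q$-factorial and
klt. We do not prove that they can be chosen terminal when $X$ and $Y$ are, and we have not
been able to answer:

\begin{question} Does \eqref{t_main} hold with every variety at the top of every link
terminal, provided that $X$ and $Y$ are terminal?
\end{question}

We now describe the proof of \eqref{t_small}. The idea is to factor the map
$S\dashrightarrow T$ between the bases and to lift each factor to a link by the canonical
bundle formula. For this we prove a version with boundary of:

\begin{theorem}\label{t_base} If $S$ and $T$ are birational $\Q$-factorial klt projective
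varieties, then there is a smooth common resolution $U$ such that both $U\to S$ and
$U\to T$ are compositions of divisorial contractions between $\Q$-factorial klt varieties.
\end{theorem}

The closest earlier results are the factorisations of threefold flips in \cite{CH11} and
\cite{Chen13}, weak factorisation for smooth varieties \cite{AKMW02}, and the toric case,
which is due to Adiprasito and Pak \cite{AP24}. We reduce to their theorem. We have only one
way to modify $S$ and $T$, which is to extract a divisor computing a log canonical
threshold. The use of such extractions together with an ascending chain condition goes back
to \cite{Corti95}, and Birkar \cite[6.13]{Birkar26} resolves rational maps in this way. The
difficulty is that each extraction creates new singularities.

To control them we fix a transcendence basis $t_1,\dots,t_n$ of the function field and make
both varieties stable families over a common model of $\mathbb{C}(t_1,\dots,t_k)$, for
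$k=0,1,\dots,n$ in turn. Induction along fibrations in curves is borrowed from \cite{AdJ97}
and \cite{BP96}. When $k=n$ both varieties are toroidal. To pass from $k$ to $k+1$ we add
the divisors of certain polynomials in $t_{k+1}$ to the boundary, treating each derivative
before the polynomial itself, as in Thom's lemma. By inversion of adjunction this increases
a threshold which measures the failure of stability, see \eqref{l_form} and \eqref{t_next}.

For an easy case, let $S\dashrightarrow T$ be the flop of a smooth threefold over the
singularity $xy=z^2-w^{2k}$, and multiply by $\mathbb{P}^1$ to get a link of type IV${}_s$.
Reid's pagoda $U$ \cite{Reid83} is obtained from either side by blowing up $k$ curves in
succession. So $k$ links of type I lead from $S\times\mathbb{P}^1$ to $U\times\mathbb{P}^1$
and $k$ links of type III lead on to $T\times\mathbb{P}^1$.

\section{Notation and conventions}

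Varieties are complex, normal and, unless we localise, projective. Boundaries have rational
coefficients. This is no restriction on a link, since the conditions on $\Xi$ define an open
subset of a rational affine space. A \textit{divisorial contraction} is a birational
morphism of relative Picard number one between $\Q$-factorial klt varieties; we put no
condition on the sign of the canonical divisor. The total space and the base of a Mori fibre
space are $\Q$-factorial and klt, and no divisor of the total space maps into codimension two.

A \textit{valuation} $v$ is a positive rational multiple of $\ord_E$, for a prime divisor $E$
on some model, and we identify $E$ with $\ord_E$. Centres are closed subvarieties. We write
$v(D)$ for the value of $v$ on a $\Q$-Cartier divisor and $A_{W,\Theta}(v)$ for the log
discrepancy. An \textit{lc place} of a log canonical (lc) pair is a zero of $A_{W,\Theta}$.
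We will use the following results.

\begin{fact}\label{f_extract} If $(W,\Theta)$ is lc and $W$ is $\Q$-factorial and klt, then
every exceptional lc place is the exceptional divisor of a divisorial contraction
$W'\to W$, \cite[1.4.3]{BCHM10}. Starting with a dlt modification, it follows that any
quasi-projective lc pair has a $\Q$-factorial klt modification which extracts only lc
places, among them any given finite set.
\end{fact}

\begin{fact}\label{f_acc} Fix the dimension and let the coefficients range over a set
satisfying the DCC. Then log canonical thresholds satisfy the ACC, and only finitely many
coefficients occur in projective lc pairs with $K_W+\Theta\equiv0$, \cite[1.1, 1.5]{HMX14}.
\end{fact}

\begin{fact}\label{f_lc} A pair is lc near a component $E$ of coefficient one if and only
if the pair obtained by adjunction to the normalisation of $E$ is lc \cite{Kawakita07}. Now
let $(W,\Theta)$ be lc. An intersection of lc centres is a union of lc centres
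\cite[7.8]{Kollar13}. The coefficients of the $\Q$-Cartier components of $\Theta$ through a
point sum to at most $\dim W$, \cite[18.22]{Kollar92}. If two components of $\rd\Theta$
contain a point of codimension two, then the pair is toroidal there and no third component
of $\Theta$ contains it; if one of the two is Cartier then $W$ is smooth there
\cite[\S 3.3]{Kollar13}.
\end{fact}

\begin{fact}\label{f_toroidal} An \textit{snc model} of a function field is a smooth
projective model $V$ with a reduced simple normal crossings divisor $\Sigma_V$. We write
$A_V=A_{V,\Sigma_V}$. We evaluate $A_V$ on valuations of larger fields by restriction, with
the value zero on the trivial valuation. A function of $v$ is \textit{linear on $V$} if it
equals $v(P)$ for a $\Q$-divisor $P$ supported on $\Sigma_V$.

A dominant morphism $f\colon V\to B$ of snc models is \textit{toroidal} if
$f^{-1}\Sigma_B\subset\Sigma_V$ and $f^*\Omega_B(\log\Sigma_B)$ is a subbundle of
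$\Omega_V(\log\Sigma_V)$. Denote the quotient by $\Omega^{\log}_{V/B}$. In this case
$A_V\geq A_B$. Any dominant morphism becomes toroidal after modifying source and target, and
the boundary of the source may be assumed to contain the exceptional locus and the inverse
image of a given proper closed subset, \cite[2.1]{AK00}, \cite[1.1]{ADK13}. If $B'\to B$ is a
birational morphism of snc models and $\Sigma_{B'}$ contains the inverse image of $\Sigma_B$,
then a toroidal resolution $V'$ of the normalised main component of $V\times_BB'$ is toroidal
over $B'$, and $\Omega^{\log}_{V'/B'}$ is the pullback of $\Omega^{\log}_{V/B}$, cf.\
\cite[6.2]{AK00}. We call $V'$ the \textit{pullback} of $V$. Note that
$A_{V'}-A_{B'}=A_V-A_B$.
\end{fact}

\begin{fact}\label{f_stellar} Two rational triangulations of a geometric simplicial complex
have a common refinement which is obtained from each by stellar subdivisions at rational
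points \cite[1.1]{AP24}.
\end{fact}

\section{Extracting log canonical places}

Fix a function field $K$ of dimension $n$.

\begin{definition} A \textbf{marked model} of $K$ is an lc pair $(W,\Sigma)$, where $W$ is
a $\Q$-factorial klt model of $K$ and $\Sigma$ is reduced.

A \textbf{tower} is a finite sequence of marked models, each obtained from the previous one
either by enlarging $\Sigma$, or by a divisorial contraction $W'\to W$, where $\Sigma'$ is
the strict transform of $\Sigma$ plus the exceptional divisor.
\end{definition}

If $(W,\Theta)$ is lc, $W$ is $\Q$-factorial and klt, and we successively extract lc places,
then the pairs $(W,\rd\Theta)$ form a tower. Here and below we replace $\Theta$ by its
crepant pullback.

The proof of the first lemma is a standard application of \cite{HMX14}.

\begin{lemma}\label{l_gap} Fix a set $I$ satisfying the DCC. There is a rational number
$0<\epsilon_0<1$, depending only on $I$ and $n$, with the following property.

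Let $(F,\Theta)$ and $(F,\Theta')$ be lc pairs of dimension at most $n$ with
$K_F+\Theta\equiv K_F+\Theta'\equiv0$. If the coefficients of $\Theta$ lie in $I$ and
$\Theta'\geq(1-\epsilon_0)\Theta$, then every lc place of $\Theta'$ is an lc place of
$\Theta$.
\end{lemma}
\begin{proof} Suppose that $P$ is an lc place of $\Theta'$ but not of $\Theta$. Let $Y\to F$
be a modification as in \eqref{f_extract} for $\Theta'$ on which $P$ is a divisor. Let
$\Delta$ be obtained from the strict transform of $\Theta$ by giving every component of
$\rd{\Theta'_Y}$ coefficient one. Then $\Theta'_Y\geq(1-\epsilon_0)\Delta$ and
$K_Y+\Delta\equiv N$, where $N\geq0$ is non-zero and supported on $\rd{\Theta'_Y}$.

For small $\delta>0$ a $(K_Y+\Theta'_Y-\delta N)$-MMP ends with a Mori fibre space on which
$N$ is relatively ample. On its general fibre $G$ the pair $(G,(1-\epsilon_0)\Delta_G)$ is
lc, and $K_G+\tau\Delta_G\equiv0$ for some $\tau\in[1-\epsilon_0,1)$. If $\epsilon_0$ is small
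then $(G,\Delta_G)$ is lc by the first part of \eqref{f_acc}. As $N_G\neq0$, the number
$\tau$ is a coefficient of $\tau\Delta_G$. By the second part of \eqref{f_acc} such numbers
$\tau$ cannot increase to one.
\end{proof}

\begin{lemma}\label{l_avoid} Let $(W,\Theta)$ be lc, with $W$ $\Q$-factorial and klt. Let
$G\geq0$ be an integral divisor with no component in $\rd\Theta$.

Then after finitely many extractions of lc places the strict transform of $G$ contains no
lc centre.
\end{lemma}
\begin{proof} Suppose that $G$ contains an lc centre. Let $\lambda$ be the minimum of
$A_{W,0}(v)/v(G)$ over the lc places with $v(G)>0$, and put
$\Theta_\epsilon=(1-\epsilon)\Theta+\epsilon\lambda G$. On a log resolution we see that
$\lambda$ is attained and rational, and that for small $\epsilon>0$ the pair
$(W,\Theta_\epsilon)$ is lc, with the minimisers as its lc places. In particular the
minimisers have finitely many centres. They are exceptional. Extract one of them, $E$, by
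$W'\to W$. If $G'$ is the strict transform of $G$, then
$$
A_{W',0}(v)-\lambda v(G')=A_{W,0}(v)-\lambda v(G)+v(E).
$$
So either $\lambda$ increases, or it is unchanged and the number of centres of minimisers
drops. It remains to show that $\lambda$ lies in a set satisfying the ACC.

Let $F$ be a connected component of a general fibre of the normalisation of $E$ over its
centre. As $E$ has log discrepancy zero for every $\Theta_\epsilon$, adjunction gives
divisors $\Theta_{F,\epsilon}$, affine in $\epsilon\in[0,1]$, with
$$
K_F+\Theta_{F,\epsilon}\equiv0\qquad\text{and}\qquad
\Theta_{F,\epsilon}\geq(1-\epsilon)\Theta_{F,0}.
$$
The coefficients of $\Theta_{F,0}$ lie in a DCC set which depends only on the original
$\Theta$. Let $\epsilon_0$ be given by \eqref{l_gap}, and let $\epsilon_1>0$ be the largest
$\epsilon\leq\epsilon_0$ for which $(F,\Theta_{F,\epsilon})$ is lc. If
$\epsilon_1<\epsilon_0$ then some lc place for $\epsilon_1$ has log discrepancy strictly
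decreasing in $\epsilon$, and so positive at zero. This contradicts \eqref{l_gap}. By
\eqref{f_lc}, $(W,\Theta_{\epsilon_0})$ is therefore lc at the generic point of the centre of
$E$. So $\epsilon_0\lambda$ is the log canonical threshold there of $G$ with respect to
$(W,(1-\epsilon_0)\Theta)$, and \eqref{f_acc} applies.
\end{proof}

\begin{lemma}\label{l_separate} Let $(W,\Sigma)$ be a marked model and let $Q$ be supported
on $\Sigma$. After finitely many extractions of lc places, the positive and negative parts of
the pullback of $Q$ are disjoint.
\end{lemma}
\begin{proof} A component $Z$ of the intersection of the two parts has codimension two. By
\eqref{f_lc} there is an lc place $E$ with centre $Z$ and $\ord_E(Q)=0$. Extract it. By
\eqref{f_lc} again, no component of the new intersection lies in $E$. So the number of
components drops.
\end{proof}

If $\cL$ is a linear system of Weil divisors, possibly with fixed part, let $v(\cL)$ be the
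minimum of $v$ on its members. We say that $(W,\Sigma+c\cL)$ is lc if
$A_{W,\Sigma}(v)\geq c\,v(\cL)$ for all $v$. The \textit{transform} of a linear system or a
divisor in a tower is its strict transform with all components of $\Sigma$ deleted. The next
lemma is a variant of \cite[6.13]{Birkar26}.

\begin{lemma}\label{l_free} Let $(W,\Sigma)$ be a marked model and let $\cL$ have no fixed
component in $\Sigma$. Suppose that $(W,\Sigma+\mu\cL)$ is lc, where $\mu>0$.

Then there is a tower along which $(W,\Sigma+\mu\cL)$ remains lc and at the end of which the
transform of $\cL$ is free.
\end{lemma}
\begin{proof} If $\cL$ is not free, let $c\geq\mu$ be maximal with $(W,\Sigma+c\cL)$ lc. By
\eqref{f_lc} applied to many general members, $c\leq n$. Pick general members
$M_0,\dots,M_n$ and put $\Theta=\Sigma+\frac{c}{n+1}\sum M_i$. Then $c/(n+1)$ is the log
canonical threshold of $\sum M_i$. The lc places of $\Theta$ are the zeros of
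$A_{W,\Sigma}(v)-c\,v(\cL)$, and they satisfy $v(M_i)=v(\cL)$. Replace $\Sigma$ by
$\rd\Theta$ and apply \eqref{l_avoid} to the transform of $M_0$. The function
$A_{W,\Sigma}(v)-c\,v(\cL)$ does not change, and at the end $v(\cL)$ vanishes at all its
zeros. So $c$ increases. By \eqref{f_acc} this can be repeated only finitely often.
\end{proof}

\section{Stable models over a base}

Let $B$ be an snc model of a subfield $L\subset K$. A \textit{base change} is a sequence of
blow ups $B'\to B$ along smooth irreducible centres $Z$ having simple normal crossings with
$\Sigma_B$, where $\Sigma_{B'}$ is the reduced inverse image of $\Sigma_B\cup Z$. We allow $Z$
to be a divisor. By Hironaka's theorem, a base change can dominate any given model and put the
inverse image of any proper closed subset in the boundary. For a single blow up
$$
A_{B'}(v)=A_B(v)-m\,v(I_Z),
$$
where $m$ is the codimension of $Z$ minus the number of components of $\Sigma_B$ containing it.

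\begin{definition} A marked model $(W,\Sigma)$ is \textbf{stable over} $B$ if the induced
map $f\colon W\to B$ is a morphism, $f^{-1}\Sigma_B\subset\Sigma$, and the function
$$
a=A_{W,\Sigma}-A_B
$$
is non-negative.
\end{definition}

We write $f$ for every map to the base.

\begin{lemma}\label{l_change} If $(W,\Sigma)$ is stable over $B$ and $B'\to B$ is a base
change, then there is a tower ending in a model $(W',\Sigma')$ which is stable over $B'$,
with the same function $a$.
\end{lemma}
\begin{proof} We may assume that there is one blow up. Let $\cH$ be the linear system of
sections of $I_Z$ twisted by a sufficiently ample line bundle. Let $\Theta$ be $\Sigma$ plus
half the pullback of the sum of $2m$ general members. Since
$$
A_{W,\Sigma}(v)-m\,v(I_Z)=a(v)+A_{B'}(v)\geq0,
$$
the pair $(W,\Theta)$ is lc and its lc places are the zeros of this function. Every divisor
of $W$ mapping into $Z$ lies in $\rd\Theta$. Apply \eqref{l_avoid} to the moving part of
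another general member of $f^*\cH$, and let $\Sigma'=\rd{\Theta'}$ on the resulting model
$W'$. The base locus $N$ of the moving part of $f^*\cH$ on $W'$ contains no lc centre of
$\Theta'$.

Suppose that $N$ meets the fibre over $b\in Z$. Pick general $H_1,\dots,H_m\in\cH$, with
moving parts $H_i'$ on $W'$. Near $b$ the divisor $\Sigma_B+\sum H_i$ has normal crossings,
so $\Sigma+\sum f^*H_i$ and its crepant pullback $\Sigma'+\sum H_i'$ are lc over a
neighbourhood of $b$. There $I_Z$ is generated by the equations of the $H_i$ and of some
components of $\Sigma_B$. Hence $N$ is an intersection of divisors supported on
$\Sigma'+\sum H_i'$, and by \eqref{f_lc} it contains an lc centre of this pair. On a log
resolution of $(W',\Sigma')$ and $f^*\cH$, this centre is the image of a component of the
intersection of a stratum $T$ of the fixed divisors of coefficient one with general members
of a free system. (We allow $T$ to be the whole resolution.) By Bertini's theorem $T$ itself
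maps into $N$. So $N$ contains an lc centre of $\Theta'$, a contradiction.

Thus $N$ is empty, $W'\to B'$ is a morphism, and $A_{W',\Sigma'}=a+A_{B'}$.
\end{proof}

We apply \eqref{l_change} without comment whenever we change the base. Every component of
$\Sigma'$ is a zero of $a$. So if $D\geq0$ and $a(v)\geq c\,v(D)$ for all $v$, with $c>0$,
then the transform of $D$ is its pullback.

Let $D\neq0$ be an effective integral divisor with no component in $\Sigma$, and define
$$
c(D)=\inf\{\,a(v)/v(D)\mid v(D)>0\,\}\in[0,1].
$$
By \eqref{f_toroidal} there are a base change $B'$ and an snc model $V$ of $K$, toroidal over
$B'$, such that
\begin{equation}
a-(A_V-A_{B'})\quad\text{and}\quad v\mapsto v(D)\quad\text{are linear on $V$.}\tag{$*$}
\end{equation}
The function $A_V-A_{B'}$ is non-negative and vanishes on the components of $\Sigma_V$.
It follows that $c(D)$ is attained by one of these components.

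We want to increase $c(D)$ using \eqref{l_avoid}. For this we must show that nothing new
happens over special points of the base. The count of valuations below was suggested by the
proof of deformation invariance of log plurigenera in \cite{HMX13}.

\begin{lemma}\label{l_jump} Let $(W,\Sigma)$ be stable over $B$, let $0\leq c\leq c(D)$ be
rational, and put $\Theta=\Sigma+cD$. Let $V$ be an snc model of $K$ which is toroidal over
$B$, and suppose that
\begin{enumerate}
\item $A_{W,\Theta}-A_V$ is linear on $V$,
\item $v(D+Q)$ is linear on $V$ for some $Q$ supported on $\Sigma$,
\item $v(H)$ is linear on $V$ and positive on all lc places of $\Theta$, for some $H\geq0$
supported on $\Theta$, and
\item $D$ contains no lc centre of $\Theta$.
\end{enumerate}

Then $c(D)>c$.
\end{lemma}
\begin{proof} Let $b\in B$ and let $\Gamma$ be a smooth germ of a divisor through $b$ such that
$\Sigma_B+\Gamma$ has normal crossings. Then $\Theta+f^*\Gamma$ is lc. We first show that $D$
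contains no lc centre of this pair meeting $f^{-1}(b)$. This is an \'etale local question on
$B$, and we will use only that $D$, $Q$ and $H$ are $\Q$-Cartier. We consider only valuations
whose centre on $B$ contains $b$.

Using Stein factorisation, pass to an \'etale neighbourhood of $b$ and to a connected
component of $V$ so that $V$ and each stratum of $\Sigma_V$ have connected fibre over $b$.
The intersection of each of these with $f^{-1}\Gamma$ is smooth, so exactly one of its
components meets that fibre, if the fibre is not empty. By (1), the lc places of $\Theta$ are
the non-zero rational points of a subcomplex $\mathcal{D}$ of the cone complex of $V$, and
those of $\Theta+f^*\Gamma$ are the non-zero rational points $(w,\ell)$ of
$\mathcal{D}\times\mathbb{R}_{\geq0}$. A function linear on $V$ has the same value at
$(w,\ell)$ as at $w$.

Fix positive integers $\ell$ and $r$. Let $\mathcal{B}$ be the set of integral points
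$w\in\mathcal{D}$, including zero, with $w(H)\leq r$. It is finite by (3). Let $Y\to W$ be
given by \eqref{f_extract} for $\Theta$ and the non-zero elements of $\mathcal{B}$. If
$w=k\ord_E\in\mathcal{B}$, pick a component $Z$ of $E\cap f^{-1}\Gamma$ on $Y$ which meets the
fibre over $b$. By \eqref{f_lc}, at the generic point of $Z$ the variety $Y$ is smooth,
$E+f^*\Gamma$ has normal crossings, and $E$ is the only component of $\Theta_Y$. Let $v_w$ be
the monomial valuation there with weights $k$ and $\ell$. Let $v_0$ be $\ell$ times the order
along a component of $f^*\Gamma$ meeting the fibre. The $v_w$ are distinct integral lc places
of $\Theta+f^*\Gamma$, and
$$
v_w(f^*\Gamma)=\ell,\qquad v_w(H)=w(H),\qquad v_w(Q)=w(Q).
$$
Hence $v_w=(w',\ell)$, where $w\mapsto w'$ is a permutation of $\mathcal{B}$. As $w(D)=0$ by
(4), (2) gives
$$
w'(D+Q)=v_w(D+Q)=w(D+Q)+v_w(D).
$$
Summing over $\mathcal{B}$ shows that $v_w(D)=0$ for all $w$. As $\ell$ and $r$ are arbitrary,
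this proves the assertion. Conditions (1--4) now hold near $b$ after adding $\Gamma$ or
$f^*\Gamma$ to $\Sigma_B$, $\Sigma$, $\Sigma_V$ and $H$. So the same is true for several
divisors $\Gamma_1,\dots,\Gamma_m$ such that $\Sigma_B+\sum\Gamma_i$ has normal crossings.

Next we show that (1--4) survive a blow up $B'\to B$ with centre $Z$. A valuation with
$A_{W,\Theta}(v)=m\,v(I_Z)$ is an lc place either of $\Theta$ or of
$\Theta+\sum f^*\Gamma_i$, for $m$ such divisors containing $Z$. So $v(D)=0$. This applies to
the new components of $\Sigma'$, so that the transform of $D$ is its pullback. It then applies
to all lc places of $\Theta'$, which is (4). For (1--3), take the pullback of $V$ and add
$f^*\Sigma_{B'}$ to $H$.

Finally suppose that $a(v)=c\,v(D)$. After a base change $A_B(v)=0$. Then $v$ is an lc place
of $\Theta$, so $v(D)=0$ by (4). As $c(D)$ is attained, $c(D)>c$.
\end{proof}

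Let $\Lambda\subset[0,1]$ be the set of log canonical thresholds of non-zero effective
integral divisors with respect to $n$-dimensional lc pairs with reduced boundary. It contains
$0$ and $1$, and it satisfies the ACC.

\begin{lemma}\label{l_absorb} Let $(W,\Sigma)$ be stable over $B$ and let $c=c(D)$.

Then $c\in\Lambda$. There are a base change and a tower, ending in a stable model with
function $a'$ on which $D$ has transform $D'$, such that
$$
a'(v)-c\,v(D')=a(v)-c\,v(D)
$$
for all $v$, and either $D'=0$ or $c(D')>c$.
\end{lemma}
\begin{proof} Choose $V$ and $B'$ as in $(*)$ and change the base to $B'$. The function
$A_{B'}$ vanishes on the component of $\Sigma_V$ which computes $c$. So if $c>0$ it is now the
log canonical threshold of $D$. Put $\Theta=\Sigma+cD$ on this model, replace $\Sigma$ by
$\rd\Theta$, and apply \eqref{l_avoid} to the transform of $D$. This gives a stable model
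$(W',\Sigma')$ and the displayed equality.

We check the hypotheses of \eqref{l_jump} for $W'$ and $V$. We have
$A_{W',\Theta'}(v)=a(v)-c\,v(D)+A_{B'}(v)$, so (1) follows from $(*)$. For (2), let $D'+Q$ be
the pullback of the original $D$. For (3), let $H$ be the pullback of the original
$\Sigma+cD$ plus $f^*\Sigma_{B'}$; if $v(H)=0$ then $A_{W',\Theta'}(v)=A_{W,0}(v)>0$. Finally
(4) holds by construction.
\end{proof}

After finitely many applications of \eqref{l_absorb} the strict transform of $D$ is supported
on $\Sigma$. We call this process \textit{absorbing} $D$, each application a \textit{stage},
and the number $c$ the \textit{threshold} of the stage. The thresholds strictly increase.

\section{Enlarging the base}

Let $t\in K$ be transcendental over $L$. We will pass from a model of $L$ to a model of $L(t)$.

For a non-zero rational $p$-form $\omega$, let $\ord_E(\omega)$ be its order of vanishing as a
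section of $\Omega^p(\log E)$ at the generic point of $E$. This defines $v(\omega)$ for every
valuation. The definition is compatible with restriction of $v$ to a subfield, since in
characteristic zero a morphism is toroidal at the generic point of a divisor which maps onto a
divisor or onto the target. Fix a non-zero form $\eta$ of top degree on $L$. For
$g\in L(t)\setminus L$, with derivative $g'$ with respect to $t$, put
$$
\rho_g(v)=v(\eta\wedge dg/g)-v(\eta)\geq0.
$$
This function has the following properties.
\begin{enumerate}
\item[(a)] $\rho_h(v)-\rho_g(v)=v(gh'/g'h)$.
\item[(b)] Let $C$ be an snc model of $L(t)$, toroidal over $B$. If $\dv(g)$ is supported on
$\Sigma_C$ near the generic point of the centre of $v$, then $\rho_g(v)\geq A_C(v)-A_B(v)$.
Equality holds if $dg/g$ generates $\Omega^{\log}_{C/B}$ there.
\item[(c)] If $\rho_g(v)>0$, then $\rho_g(v)=v(g/\alpha-1)$ for some $\alpha$ algebraic over
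$L$ and some extension of $v$ to $K(\alpha)$.
\end{enumerate}
The first two are immediate. For (c), consider an extension of $v$ to $\overline L(g)$. If $v$
is trivial on $L$, this is a multiple of the order at a point $g=\alpha\neq0,\infty$, and (c) is
clear. Otherwise the residue field extension is transcendental, so there are
$\alpha,\beta\in\overline L$ such that $z=(g-\alpha)/\beta$ is a unit with transcendental
residue. Then $v(\eta\wedge dz)=v(\eta)$, so that $\rho_g(v)=v(g-\alpha)-v(g)$. As this is
positive, $v(g)=v(\alpha)$.

\begin{lemma}\label{l_form} Let $(W,\Sigma)$ be stable over $B$. Suppose that $\dv(g)-D$ is
supported on $\Sigma$ and that $c=c(D)>0$. If the centre of $v$ meets $D$, then
\begin{enumerate}
\item $a(v)\geq c\,(v(D)+\rho_g(v))$, and
\item $\rho_h(v)\geq v(D)+\rho_g(v)$, whenever the divisors of $h$, $h'$ and $g'$ are
supported on $\Sigma$.
\end{enumerate}
\end{lemma}
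\begin{proof} For (1) we may assume that $\rho_g(v)>0$. Pick $\alpha$ as in (c). After a base
change $A_B(v)=0$, the normalisation of $B$ in $L(\alpha)$ is \'etale over
$B\setminus\Sigma_B$, and $\alpha$ is a unit there. Replace $W$ by its normalisation in
$K(\alpha)$ and $\Sigma$ by its reduced inverse image, and apply \eqref{f_extract} and
\eqref{l_separate}. These operations are crepant, and $D$ is replaced by its pullback, which has
no component in $\Sigma$. So we may assume that $z=g/\alpha$ is a rational function on $W$ and
$$
\dv(z)=D+Q^+-Q^-,
$$
where $Q^+$ and $Q^-$ are effective, disjoint and supported on $\Sigma$.

Let $y$ be a point of $D$ on the centre of $v$. If $y\notin Q^-$ then $z-1$ is a unit at $y$,
whereas $v(z-1)>0$. So $y$ lies on a component $E$ of $Q^-$, and $y\notin Q^+$. Put
$D_1=\dv(z-1)+Q^-\geq0$. Near $y$ we have $D_1=D+\dv(1-1/z)$, and $1-1/z$ restricts to $1$ on
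$E$. Thus $D$ and $D_1$ have the same restriction to the normalisation of $E$. As
$(W,\Sigma+cD)$ is lc, \eqref{f_lc} shows that $(W,\Sigma+cD_1)$ is lc near $y$. Therefore
$$
a(v)=A_{W,\Sigma}(v)\geq c\,v(D_1)=c\,(v(D)+\rho_g(v)).
$$
This is (1).

Write $\dv(gh'/g'h)=D+\sum q_iE_i$, where the $E_i$ are components of $\Sigma$. If $E_i$ meets
$D$ then $\rho_g(E_i)=0$ by (1), as $a(E_i)=0$. So $q_i=\rho_h(E_i)\geq0$ by (a). Hence
$\dv(gh'/g'h)\geq D$ near $D$. This is (2).
\end{proof}

A finite set $\cG\subset L[t]$ of non-zero polynomials is \textit{closed} if it contains $t$
and the derivative of each of its non-constant elements. Let $\rho_\cG$ be the minimum of
$\rho_g$ over the non-constant $g\in\cG$.

\begin{lemma}\label{l_curve} Let $\cG$ be closed. After a base change there is an snc model
$C$ of $L(t)$, toroidal over $B$, such that
\begin{enumerate}
\item $\Sigma_C$ is the union of $f^{-1}\Sigma_B$ and the zeros and poles of $\cG$, and
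\item the forms $dg/g$, $g\in\cG$, generate $\Omega^{\log}_{C/B}$.
\end{enumerate}

In particular $\rho_\cG=A_C-A_B$.
\end{lemma}
\begin{proof} Both properties are preserved by pullback and by toroidal modifications of $C$.
For $\{1,t\}$ take $B\times\mathbb{P}^1$. We add the other elements $g$ in order of degree.
After a base change the non-zero coefficients of $g$ are units outside $\Sigma_B$. The part $D$
of $\dv(g)$ outside $\Sigma_C$ is then effective, and we may assume that it is non-zero.

We apply \S 4 to the field $L(t)$. Choose $V$ and $B'$ as in $(*)$ for $C$ and $D$. Replace $C$
by its pullback to $B'$, apply \eqref{l_avoid}, whose extractions are toroidal here, and take a
toroidal resolution. Now $D$ contains no stratum. As in the proof of \eqref{l_absorb},
\eqref{l_jump} applies with $c=0$, so that $c(D)>0$.

Let $x$ be a local equation of $D$ at a point $y$, and let $h$ be one of the earlier polynomials
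such that $dh/h$ generates $\Omega^{\log}_{C/B}$ at $y$. By the proof of \eqref{l_form}(2),
$dh/h$ is a regular multiple of $x\,dg/g$, which is congruent to $dx$ modulo $x$. So $dx$
generates $\Omega^{\log}_{C/B}$ at $y$. Hence $\Sigma_C+D$ has simple normal crossings,
$(C,\Sigma_C+D)$ is toroidal over $B$, and $dg/g$ generates the new bundle along $D$. The last
statement follows from (b).
\end{proof}

\begin{theorem}\label{t_next} Suppose that two marked models of $K$ are stable over the same
snc model $B$ of $L$.

Then there are towers over them which end in models that are stable over the same snc model of
$L(t)$.
\end{theorem}
\begin{proof} We write $(W,\Sigma)$ for either model. Every base change is applied to both, and
every divisor is absorbed first on one and then on the other. Begin by absorbing the zeros and
poles of $t$. Suppose that we have a closed set $\cG$ whose elements have divisors supported on
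$\Sigma$; at first $\cG=\{1,t\}$. Let $s\in[0,1]$ be the largest number such that
$a\geq s\rho_\cG$ on both models. We will reach $s=1$. Suppose that $s<1$.

\smallskip
\textit{Step 1: a larger set of polynomials.} Take $C$ as in \eqref{l_curve}. Applying
\eqref{f_toroidal} twice and pulling back, we find toroidal morphisms $V\to C'\to B'$ between
snc models of $K$, $L(t)$ and $L$, such that $A_{W,\Sigma}-A_V$, $A_C-A_{C'}$ and $A_B-A_{B'}$
are linear on $V$. For $r\in[0,1]$ we get
$$
a-r\rho_\cG=(A_V-A_{C'})+(1-r)(A_{C'}-A_{B'})+v(P_r),
$$
where $P_r$ is supported on $\Sigma_V$ and is affine in $r$. The first two terms are
non-negative and vanish on the components of $\Sigma_V$. So $a\geq r\rho_\cG$ if and only if
$P_r\geq0$. In particular
\begin{equation}
\text{$a(v)=s\rho_\cG(v)$ on one of the models, for some $v$ with $\rho_\cG(v)>0$.}\tag{i}
\end{equation}
Cover $C'$ by finitely many open sets on each of which $\Omega^{\log}_{C'/B'}$ is generated by
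the logarithmic differential of a function with divisor in $\Sigma_{C'}$. Let
$\cG'\supset\cG$ be a closed set containing the numerators and denominators of these functions.
By (b), $\rho_{\cG'}\leq A_{C'}-A_{B'}$. Hence
\begin{equation}
a\geq s\rho_\cG+(1-s)\rho_{\cG'}\geq\rho_{\cG'}.\tag{ii}
\end{equation}

\smallskip
\textit{Step 2: absorbing $\cG'$.} We take the elements $g$ of $\cG'\setminus\cG$ in order of
degree. Change the base so that the non-zero coefficients of $g$ are units outside $\Sigma_B$,
and absorb the part $D\geq0$ of $\dv(g)$ outside $\Sigma$. Let $\cH$ be the closed set of
polynomials already treated, so that $g'\in\cH$ if $g$ is not constant. We claim that throughout
\begin{equation}
a(v)\geq s\rho_\cH(v),\quad\text{with strict inequality if $\rho_{\cG'}(v)>0$.}\tag{iii}
\end{equation}
This holds for $\cH=\cG$ by (ii). A stage with threshold zero does not change $a$. At the start
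of the first stage with positive threshold, (iii) and \eqref{l_form}(2) give
\begin{equation}
a(v)\geq s\,(v(D)+\rho_g(v))\qquad\text{if $v(D)>0$,}\tag{iv}
\end{equation}
with strict inequality if $\rho_{\cG'}(v)>0$. So every positive threshold is at least $s$.

Fix $v$. If $v(D)=0$ at this point then $a(v)$ does not change while we absorb $D$. Otherwise
consider the last stage at the start of which $v(D)>0$, and let $c$ be its threshold. By
\eqref{l_absorb} and \eqref{l_form}(1), the final value of $a$ at $v$ is
\begin{equation}
a(v)-c\,v(D)\geq c\,\rho_g(v).\tag{v}
\end{equation}
If $c>s$ this gives (iii) for $\cH\cup\{g\}$, as $\rho_g\geq\rho_{\cG'}$. If $c=s$ then this is
the first stage with positive threshold, and we use (iv) instead. This proves the claim.

\smallskip
\textit{Step 3: termination.} Let $s'$ be the number attached to $\cG'$ and the new models. By
(iii), and (i) applied to $\cG'$ if $s'<1$, we have $s'>s$. Let $c_0\in\Lambda$ be the smallest
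positive threshold which occurred in Step 2, or $1$ if there was none. If $a(v)$ never changed
then (ii) still holds at $v$, and otherwise (v) applies to the last change. So
$a\geq c_0\rho_{\cG'}$ on the new models, and
$$
s\leq c_0\leq s',\qquad s<s'.
$$
Since $\Lambda$ satisfies the ACC, finitely many repetitions lead to $s=1$.

\smallskip
\textit{Step 4: the morphism to the new base.} Take $C$ as in \eqref{l_curve} for the final set
$\cG$. Then $A_{W,\Sigma}\geq A_B+\rho_\cG=A_C$. It suffices to make $W\dashrightarrow C$ a
morphism by extracting lc places, as the inverse image of $\Sigma_C$ then lies in $\Sigma$.

Cover $B$ by finitely many open sets $U$ on which the components of $\Sigma_B$ are principal. Let
$M_U$ be the multiplicative group generated by their equations and by $\cG$. Over $U$, the bundle
$\Omega_C(\log\Sigma_C)$ is spanned by $f^*\Omega_B$ and the forms $dm/m$, $m\in M_U$. The
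residues of these forms are integers. So for each open stratum $T$ of $(C,\Sigma_C)$, including
$C\setminus\Sigma_C$, there are $m_1,\dots,m_l\in M_U$ which are units along $T$ over $U$, such
that $(f,m_1,\dots,m_l)$ is unramified on $T$. By \eqref{l_separate} we may assume that each of
these finitely many functions is a morphism from $W$ to $\mathbb{P}^1$ over the corresponding $U$.

If $W\dashrightarrow C$ is not a morphism, then the closure of its graph contains
$\{y\}\times\Gamma$ for a point $y\in W$ and a curve $\Gamma\subset C$. Pick $U$ containing
$f(y)$ and $T$ containing the generic point of $\Gamma$. Then $f$ and the $m_i$ are constant on
$\Gamma$, a contradiction.
\end{proof}

The next result contains \eqref{t_base}.

\begin{theorem}\label{t_tower} Any two marked models of $K$ have towers which end in the same
smooth variety.
\end{theorem}
\begin{proof} Both are stable over a point. Applying \eqref{t_next} $n$ times, we may assume that
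both are stable over an snc model $B$ of dimension $n$. Make the base change which gives the
barycentric subdivision of the cone complex of $B$. Let $(W,\Sigma)$ be either model. The
logarithmic ramification formula gives $A_{W,\Sigma}\leq A_B$, so equality holds.

The normalisation $\widetilde B$ of $B$ in $K$ is therefore unramified in codimension one, and so
\'etale, over $B\setminus\Sigma_B$. By Abhyankar's lemma it is toroidal without self-intersection
and has quotient singularities. Its cone complex is a barycentric subdivision, and so is the cone
over a simplicial complex. The morphism $W\to\widetilde B$ is crepant. An exceptional divisor has
log discrepancy at most one, so it lies over $\Sigma_B$. Hence it is a component of $\Sigma$, and
so a toroidal divisor. As $\widetilde B$ is $\Q$-factorial, some exceptional divisor is
anti-ample over it. Thus $W$ is the normalised blow up of a monomial ideal. It corresponds to a
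rational subdivision of the cone complex, which is simplicial as $W$ is $\Q$-factorial.

By \eqref{f_stellar} the two subdivisions have a common iterated stellar subdivision, and further
stellar subdivisions make it regular. Each stellar subdivision at a new ray is a divisorial
contraction which extracts an lc place.
\end{proof}

\section{Proof of \eqref{t_small}}

Let $\phi\colon X\to S$ be a Mori fibre space and let $(X,\Xi)$ be klt, with $K_X+\Xi$
numerically trivial over $S$. We recall the canonical bundle formula \cite[0.2]{Ambro04}:
$$
K_X+\Xi\sim_\Q\phi^*(K_S+\Delta+M).
$$
The discriminant $\Delta$ is effective. The moduli part $M$ is the pushforward of a nef
$\Q$-divisor on a resolution of $S$, and depends only on the generic fibre of $(X,\Xi)$. The log
discrepancy of the generalised pair $(S,\Delta+M)$ at a prime divisor $P$ over $S$ is the log
canonical threshold of the pullback of $P$ over the generic point of $P$. The same holds for
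every pair with this generic fibre whose log canonical divisor is a pullback from the base.

For each exceptional prime divisor $P$ over $S$, fix a prime divisor $E_P$ over $X$ which
dominates $P$ and computes this threshold. It still does so if we change the boundary by a
pullback from a model of $S$.

Call a birational morphism $S'\to S$ \textit{admissible} if $S'$ is $\Q$-factorial and klt and
$(S',\Delta'+M)$ is lc, where $\Delta'$ is the strict transform of $\Delta$ plus the reduced
exceptional divisor. A \textit{lift} of $S'$ is a Mori fibre space $\phi'\colon X'\to S'$, with
the same generic fibre as $\phi$, such that $X'\dashrightarrow X$ is a birational contraction
whose exceptional divisors are the $E_P$, for $P\subset S'$ exceptional.

\begin{lemma}\label{l_lift} Let $S''\to S'$ be a divisorial contraction between admissible models.
If $S'$ has a lift $\phi'$, then $S''$ has a lift $\phi''$. There is a link of type \textup{I}
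from $\phi'$ to $\phi''$, and they are Sarkisov related.
\end{lemma}
\begin{proof} Let $\Xi'$ be the strict transform of $\Xi$ plus the reduced exceptional divisor.
As $\rho(X'/S')=1$, $K_{X'}+\Xi'$ is a pullback from $S'$. Its discriminant is $\Delta'$. Indeed,
over the generic point of a divisor of $S$ the two fibrations are isomorphic in codimension one
and have ample anticanonical divisor, so they are isomorphic. Over an exceptional divisor $P$ the
threshold is zero, because $E_P$ computes it and has coefficient one. In particular $(X',\Xi')$
is lc.

Let $P$ be the exceptional divisor of $S''\to S'$, and let $e\geq0$ be its log discrepancy for
$(S',\Delta'+M)$. As $-P$ is ample over $S'$, we may add to the lc pair $(S'',\Delta''+M)$ a
general divisor which is $\Q$-linearly equivalent to $-eP$ over $S'$. If $H$ is its pushforward,
then $(S',\Delta'+H+M)$ is lc and $P$ is an lc place. Thus $\Theta=\Xi'+\phi'^*H$ is lc and $E_P$
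is an lc place. It is exceptional over $X'$, as it maps into codimension two on $S'$. Extract it
by $\widehat X\to X'$.

For small $\delta>0$ the pair $(X',(1-\delta)\Theta)$ is klt and log Fano over $S'$, and $E_P$
has log discrepancy less than one. So there is a klt boundary $\Phi$ on $\widehat X$ such that
$-(K_{\widehat X}+\Phi)$ is ample over $S'$. Adding a general relatively ample divisor gives a
klt boundary $\widehat\Xi$ such that $K_{\widehat X}+\widehat\Xi$ is trivial over $S'$.

Let $N$ be the birational pullback to $\widehat X$ of a general very ample divisor on $S''$. It
is mobile, and over $S'$ it is numerically equivalent to a negative multiple of $E_P$. By
\cite{BCHM10} we may run the $N$-MMP over $S'$. It consists of
$(K_{\widehat X}+\widehat\Xi)$-flops and ends with a model $X''$ on which $N$ is semiample over
$S'$. Let $X''\to S^\sharp\to S'$ be the associated contraction. The divisor $N$ is trivial on
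the generic fibre but not over $S'$, and $\rho(X''/S')=2$. So $X''\to S^\sharp$ is a Mori fibre
space and $S^\sharp\to S'$ is a divisorial contraction. Its exceptional divisor is dominated by
$E_P$, the only divisor of $X''$ which maps into codimension two on $S'$. So it is $P$, and
$S^\sharp=S''$. This is the link. Both $\phi'$ and $\phi''$ are outputs of the
$(K_{\widehat X}+\Phi)$-MMP.
\end{proof}

\begin{proof}[Proof of \eqref{t_small}] Take a link of type IV${}_s$, with boundary $\Xi$. The
two sides have the same generic fibre, $(X,\Xi)$ is crepant to its transform on $Y$, and $S$ and
$T$ have the same prime divisors. So we may use the same divisors $E_P$ on both sides.

Let $A$ be an ample divisor on a resolution of $S$ on which $M$ is determined and nef. For small
$\delta>0$ and sufficiently divisible $r$, let $\cL$ be $r\Delta$ plus the pushforward of the
free system $|r(M+\delta A)|$. Then $(S,\frac1r\cL)$ is lc. Apply \eqref{l_free} to $(S,0)$ and
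$\cL$, do the same on $T$, and continue both towers by \eqref{t_tower} to a common smooth variety
$U$. At every step the pair $(S',\Sigma'+\frac1r\cL')$ is lc. By the negativity lemma, dropping
the nef divisor $\delta A$ can only increase log discrepancies. So every $S'$ is admissible, and
the same holds over $T$.

By \eqref{l_lift} we get sequences of links of type I from $\phi$ to $X_U\to U$ and from $\psi$
to $Y_U\to U$. The prime divisors of both $X_U$ and $Y_U$ are those of $X$ together with the
$E_P$, for $P\subset U$ exceptional. So $X_U\dashrightarrow Y_U$ is an isomorphism in codimension
one. Both anticanonical divisors are ample over $U$, so it is an isomorphism. The inverse of a
link of type I is a link of type III.
\end{proof}

\section{Proof of \eqref{t_sharp}}

\begin{lemma}\label{l_fano} There are $\Q$-factorial terminal Fano varieties $F_1$ and $F_2$, of
Picard number one and different dimensions, with the following property.

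If $F$ is $F_1$, $F_2$ or $F_1\times F_2$ and $0\leq D\equiv-K_F$, then $(F,D)$ is klt and every
exceptional divisor has log discrepancy greater than one.
\end{lemma}
\begin{proof} Let $p$ be large, pick five primes $p_1,\dots,p_5\in[p,2p]$, and put $d=\prod p_j$
and $w_{jk}=d/p_jp_k$ for each of the ten pairs $\{j,k\}$. These weights are coprime, so
$$
\sum n_{jk}w_{jk}=d+1
$$
has integer solutions. It has the real solution $n_{jk}=p_jp_k(1+1/d)/10$. The solutions of the
homogeneous equation are spanned over $\mathbb{R}$ by the integral vectors
$p_ke_{jk}-p_le_{jl}$, which have length $O(p)$. So there is an integer solution with every
$n_{jk}\geq4p$.

Let $F$ be the Fermat hypersurface of degree $d$ in the weighted projective space with $n_{jk}$
coordinates of weight $w_{jk}$. It is well formed and quasi-smooth, its class group is generated
by $\mathcal{O}(1)$, and $-K_F=\mathcal{O}(1)$. Suppose that $\exp(2\pi iu/d)\neq1$ fixes a
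non-zero point of the affine cone. Then some $p_j$ divides $u$ and some $p_k$ does not. Each
coordinate of weight $w_{jk}$ contributes at least $1/p_k$ to the age of this element, which is
therefore at least two. By the Reid--Tai computation, $A_{F,0}(E)\geq2$ for every exceptional
divisor $E$, and the same holds on a product of two such varieties.

By \cite[Proposition 11]{JK01}, a divisor in $|\mathcal{O}_F(m)|$ has multiplicity at most
$md/ww'$ at every point of an orbifold chart, where $w$ and $w'$ are the two smallest weights of
the coordinates. This is at most $16m/p$. Take $F_1$ and $F_2$ of different dimensions, both with
$p>64$. Choosing bases of sections adapted to the order of vanishing, we see that a divisor of
bidegree $(m_1,m_2)$ on the product has multiplicity less than $(m_1+m_2)/4$. So in all three
cases $D$ has multiplicity less than $1/2$ on the charts, and $(F,2D)$ is klt. Hence
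$A_{F,D}(E)>A_{F,0}(E)/2\geq1$.
\end{proof}

\begin{proof}[Proof of \eqref{t_sharp}] Links of type I raise the Picard number of the total
space, links of type III lower it, and the others preserve it. So $\mathbb{P}^2$ and
$\mathbb{F}_1$ settle these two types. The only links which start at a ruled surface over a curve
of positive genus have type II, so two non-isomorphic such surfaces over one curve settle type II.

Take $F_1$ and $F_2$ from \eqref{l_fano}. Consider the Mori fibre spaces $X\to S$ such that $S$
is birational to $F_1$ and the generic fibre is the base change of $F_2$. The first projection of
$F_1\times F_2$ is one of them and the second is not. We show that a link which is not of type
IV${}_m$ stays in this class.

In a link of type I or II, the divisor extracted from $X$ has log discrepancy at most one for a
pair which is numerically trivial over $S$. By \eqref{l_fano} for $F_2$ it is vertical. So for
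these links, for links of type IV${}_s$, and for links of type III with $S\to T$ birational, the
source of the dotted arrow has generic fibre $F_2$ over the end of the row. As $F_2$ has Picard
number one, the link changes neither the generic fibre nor the function field of the base.

It remains to exclude a link of type III with $\dim T<\dim S$. Over $T$, $-K_X$ is then a
positive combination of the pullback of an ample divisor on $S$ and the divisor contracted by
$Y'\to Y$, which span the effective cone. So $X$ is of Fano type over $T$, and so is $S$,
\cite[2.8]{PS09}. Pick a klt pair $(S,\Delta)$ with $\Delta$ big and $K_S+\Delta$ trivial over
$T$. Running the canonical MMP over $T$ on a $\Q$-factorial terminal model of this pair gives a
terminal Mori fibre space birational to $F_1$. By \eqref{l_fano} no link starts at $F_1$. So by
\cite[Theorem 1.1]{HM13} this Mori fibre space is $F_1$ over a point. Thus $T$ is a point and
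$(S,\Delta)$ is crepant birational to a pair $(F_1,D)$ with $0\leq D\equiv-K_{F_1}$. By
\eqref{l_fano} every prime divisor of $S$ is a divisor of $F_1$, and so $S=F_1$.

Now $K_X+\Xi\equiv0$. Let $\Xi_0$ be the crepant transform of $\Xi$ on $F_1\times F_2$. Its
horizontal part is effective. Let $P\subset F_1$ be a prime divisor and let $b$ be the
coefficient of $P\times F_2$ in $\Xi_0$. By \eqref{l_fano} the horizontal part restricts to a klt
boundary on a general fibre over $P$. By inversion of adjunction, the log canonical threshold of
the pullback of $P$ over its generic point is $1-b$. Computed on $X$, this threshold is at most
one. So $b\geq0$, and $\Xi_0$ is effective.

By \eqref{l_fano} for the product, $F_1\times F_2\dashrightarrow X$ is a birational contraction.
It is small, as both varieties have Picard number two. Every effective divisor on
$F_1\times F_2$ is nef, so $X=Y'=F_1\times F_2$, and this variety has no divisorial contraction.
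This is a contradiction.
\end{proof}

\end{document}
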